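# The exact price of adapting to the range in K-armed bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadiji and Stoltz proved that a bandit strategy with scale-free worst-case regret Φ(T) has regret of order at least T/Φ(T) on every fixed instance. Their lower and upper bounds differ by a factor 192 ln K/(1−α) when Φ has order T^α. We close this gap. The best constant in their lower bound is 1/e, and we prove it in a finite-time form. The best asymptotic guarantee has a different explicit constant κ_α, which is attained even when Φ has the minimax order √(KT). If the worst-case bound must also hold against an adversary, the price rises to Σ_{t≤T} 1/Φ(t), which can be of strictly larger order. The same arguments show that the minimax regret under an unknown sub-Gaussian scale has order √(KT)(ln T)^{1/4}.

## 1. Setting and previous results

There are $K\ge2$ arms. An instance $\nu=(\nu_1,\dots,\nu_K)$ consists of reward distributions with means $\mu_a$ and gaps $\Delta_a=\max_k\mu_k-\mu_a$. It is *bounded* if all the $\nu_a$ are supported in some interval $[m,M]$. The player does not know this interval or the horizon.

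Let $A_t$ be the arm played in round $t$, and let $N_a(T)$ count the pulls of $a$ in the first $T$ rounds. Put
$$n_a(T)=\mathbb E N_a(T),\qquad R_T(\nu)=\sum_a\Delta_a n_a(T),\qquad G(\nu)=\sum_a\Delta_a .$$

Let $\Phi:\mathbb N\to(0,\infty)$. Following [HS], we use two kinds of guarantee.

* A strategy has **distribution-free bound** $\Phi$ if $R_T(\nu)\le(M-m)\Phi(T)$ for all $T$, all $m<M$ and all $\nu$ supported in $[m,M]$.
* It has **adversarial bound** $\Phi$ if $\max_k\sum_{t\le T}y_{t,k}-\mathbb E\sum_{t\le T}y_{t,A_t}\le(M-m)\Phi(T)$ for all $T$, all $m<M$ and all fixed sequences $y_t\in[m,M]^K$.

The second guarantee implies the first. Write
$$\psi(T)=T/\Phi(T),\qquad \Lambda(T)=\sum_{t\le T}1/\Phi(t).$$
All asymptotics are for $T\to\infty$ with $K$ fixed.

**Previous results.** The main theorem of Hadiji and Stoltz [HS] says that a distribution-free bound $\Phi=o(T)$ forces
$$\liminf R_T(\nu)/\psi(T)\ge G(\nu)/16$$
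on every bounded instance. For $\alpha\in[1/2,1)$, their strategy AHB has an adversarial bound of order $\sqrt{K\ln K}\,T^\alpha$ and satisfies
$$\limsup R_T(\nu)/\psi(T)\le \frac{12\ln K}{1-\alpha}\,G(\nu).$$

Chen and Zhang [CZ] later obtained scale-free adversarial regret of the optimal order $\sqrt{KT}$. For a fixed instance, forced exploration with a suitable schedule $g$ has regret asymptotic to $G(\nu)g(T)$ [CK, GSA], but those results do not give a distribution-free bound. The preprint [PF], which I know only from excerpts, proves an analogous trade-off for heavy-tailed rewards and studies its exponents in $T$ and $K$. I know of no improvement of the two displayed constants for the bounded model.

## 2. New results

The upper bounds in Theorems 1–3 assume
$$\Phi(T)\ge20\sqrt{KT}\quad\text{for all }T. \tag{H}$$
The number 20 is not optimized. The order $\sqrt{KT}$ is necessary for $T\ge K$, even with a known range [ACFS].

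**Theorem 1 (the sharp form of the Hadiji–Stoltz theorem).**

(a) A strategy with distribution-free bound $\Phi$ satisfies, for every bounded $\nu$, every arm $a$ and every $T$,
$$n_a(T)\ge\frac{T}{e(\Phi(T)+1)}-1 .$$
If $\Phi=o(T)$, then $\liminf R_T(\nu)/\psi(T)\ge G(\nu)/e$.

(b) Let $\Phi$ be nondecreasing and satisfy (H), $\Phi(T)/\sqrt T\to\infty$ and $\Phi(T)=o(T/\ln^3T)$. Then some strategy with distribution-free bound $\Phi$ has $\liminf R_T(\nu)/\psi(T)=G(\nu)/e$ for every bounded $\nu$.

A guarantee for all large horizons concerns the limit superior. Its optimal constant is
$$\kappa_\alpha=\sup_{u>0}\;u\int_0^1e^{-us^{1-\alpha}}\,ds .$$
Jensen's inequality and $xe^{-x}\le1/e$ give $(2-\alpha)/e\le\kappa_\alpha\le1/(e\alpha)$. In particular $\kappa_1=1/e$. Direct integration gives $\kappa_{1/2}=2ue^{-u}\approx0.597$, where $u>0$ solves $e^u=1+u+u^2$.

Recall that $\Phi$ is *regularly varying with index* $\alpha$ if $\Phi(\lfloor sT\rfloor)/\Phi(T)\to s^\alpha$ for all $s>0$.

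**Theorem 2 (the exact stochastic trade-off).** Let $\Phi$ be regularly varying with index $\alpha\in[1/2,1)$. Alternatively, let $\Phi(T)\sim T/(\ln T)^\beta$ with $\beta>2$, and put $\alpha=1$.

(a) Every strategy with distribution-free bound $\Phi$ has $\limsup R_T(\nu)/\psi(T)\ge\kappa_\alpha G(\nu)$ for every bounded $\nu$.

(b) Under (H), some strategy with distribution-free bound $\Phi$ has $\lim R_T(\nu)/\psi(T)=\kappa_\alpha G(\nu)$ for every bounded $\nu$.

For example, under the bound $\Phi(T)=A\sqrt{KT}$ with $A\ge20$, the optimal regret is asymptotic to $\kappa_{1/2}\,G(\nu)\sqrt{T/K}/A$.

**Theorem 3 (the adversarial trade-off).** Let $\Phi$ be nondecreasing with $\Phi=o(T)$.

(a) Every strategy with adversarial bound $\Phi$ has $\liminf R_T(\nu)/\Lambda(T)\ge G(\nu)$ for every bounded $\nu$.

(b) Assume (H) and $\Phi(T)=o(T/\ln T)$, and let $\rho=\limsup\sqrt{KT}/\Phi(T)$. Some strategy with adversarial bound $\Phi$ has $\limsup R_T(\nu)/\Lambda(T)\le G(\nu)/(1-17\rho)$ for every bounded $\nu$.

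Thus (a) is exact when $\rho=0$ in (b). For $\Phi(T)\sim AT^\alpha$ with $1/2<\alpha<1$, the constants multiplying $G(\nu)\psi(T)$ compare as follows.

| Criterion | Lower bound in [HS] | Upper bound in [HS] | Exact value |
|---|---|---|---|
| distribution-free, liminf | $1/16$ | $12\ln K/(1-\alpha)$ | $1/e$ |
| distribution-free, limsup | $1/16$ | $12\ln K/(1-\alpha)$ | $\kappa_\alpha$ |
| adversarial, either limit | $1/16$ | $12\ln K/(1-\alpha)$ | $1/(1-\alpha)$ |

The factor $\ln K$ is unnecessary, and the factor $1/(1-\alpha)$ is needed only for adversarial guarantees. For $\Phi(T)\sim T/(\ln T)^\beta$ with $\beta>2$, even the orders differ. The stochastic price is $G(\nu)(\ln T)^\beta/e$, while the adversarial price is $G(\nu)(\ln T)^{\beta+1}/(\beta+1)$.

Finally, define the sub-Gaussian scale of a possibly unbounded instance by
$$\sigma(\nu)=\inf\Big\{\sigma>0:\ \exists y_0\in\mathbb R\ \ \forall a,\ \int e^{(y-y_0)^2/\sigma^2}d\nu_a(y)\le2\Big\}.$$
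If $\sigma(\nu)$ is known, regret $O(\sigma(\nu)\sqrt{KT})$ is achievable [LS, Chapter 9]. Without that knowledge it is not.

**Theorem 4.** Let $\mathcal V_T=\inf_{\text{strategies}}\sup_{\nu:\,0<\sigma(\nu)<\infty}R_T(\nu)/\sigma(\nu)$ and $D_T=\sqrt{KT}(\ln T)^{1/4}$. Then
$$1/3\le\liminf \mathcal V_T/D_T\le\limsup \mathcal V_T/D_T\le10 .$$

**What is not settled.** When $\Phi(T)=A\sqrt{KT}$ with $A\ge20$, Theorem 2 is exact. At this scale, however, the liminf constant is only located in $[1/e,\kappa_{1/2}]$, and the adversarial constant is determined up to a factor $1+O(1/A)$.

**Tools and credit.** The alternative instance with a rare large reward comes from [HS]. We replace their Kullback–Leibler argument by a coupling and send the large reward to infinity.

Our algorithm combines Tsallis regularization [AB, ZS], centering at an observed reward [HS], and clipping at the observed scale with extra exploration [Cu, CZ]. The main new step in the upper bounds is Proposition 7. It bounds the regret by essentially the same functional that appears in the lower bound.

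We use two standard results.

* **Regular variation** [BGT]. If $f$ is regularly varying with index $\theta$, the defining convergence is uniform for $s$ in compact subsets of $(0,\infty)$. If $\theta>-1$, then $\sum_{t\le T}f(t)\sim Tf(T)/(1+\theta)$ (Karamata's theorem).
* **Freedman's inequality** [F]. Suppose martingale differences are bounded in absolute value by $B$, and their conditional variances sum to at most $V$. Then their sum is at least $x>0$ with probability at most $\exp(-x^2/(2V+2Bx/3))$.

## 3. Lower bounds

Fix a strategy, a bounded instance $\nu$, an arm $a$, integers $0\le s<T$, and $\varepsilon\in(0,1)$. Let $(Y_{t,k})$ be a table of independent rewards with $Y_{t,k}\sim\nu_k$.

Let $\xi_{s+1},\dots,\xi_T$ be independent Bernoulli($\varepsilon$) variables, independent of the table and of the strategy's internal randomization. Put $\xi_t=0$ for $t\le s$. Form $Y^L$ by replacing $Y_{t,a}$ with $L$ whenever $\xi_t=1$. Run the strategy on both tables with the same internal randomization, obtaining actions $A_t$ and $A_t^L$.

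**Lemma 5.** With $n_a$ computed under $\nu$,
$$\liminf_{L\to\infty}\frac1L\,\mathbb E\sum_{t\le T}\big(Y^L_{t,a}-Y^L_{t,A^L_t}\big)\ \ge\ \varepsilon\sum_{t=s}^{T-1}(1-\varepsilon)^{n_a(t)-n_a(s)}-1 .$$

*Proof.* Suppose $\nu$ is supported in $[-B,B]$, and let $L>B$. For $t>s$, let $E_t$ be the event that $\xi_u=0$ for every $u<t$ with $A_u=a$. On $E_t$ the two runs receive the same observations before round $t$, by induction, so $A^L_t=A_t$. Hence
$$\sum_{t\le T}\big(Y^L_{t,a}-Y^L_{t,A^L_t}\big)\ge L\sum_{t=s+1}^T\xi_t\mathbf 1_{E_t}\mathbf 1\{A_t\ne a\}-2BT.$$
At most one $t$ satisfies $\xi_t\mathbf 1_{E_t}\mathbf 1\{A_t=a\}=1$. So the sum on the right is at least $\sum_{t=s+1}^T\xi_t\mathbf 1_{E_t}-1$.

The original run is independent of $\xi$. By Jensen's inequality,
$$\mathbb E[\xi_t\mathbf 1_{E_t}]=\varepsilon\,\mathbb E(1-\varepsilon)^{N_a(t-1)-N_a(s)}\ge\varepsilon(1-\varepsilon)^{n_a(t-1)-n_a(s)}.$$
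Sum over $t$, divide by $L$, and let $L\to\infty$. ∎

The entries of $Y^L$ lie in $[-B,L]$. When $s=0$, it is the table of the stochastic instance in which $\nu_a$ is replaced by $(1-\varepsilon)\nu_a+\varepsilon\delta_L$. For general $s$, an adversarial bound can be applied conditionally on $Y^L$. Therefore
$$\varepsilon\sum_{t=s}^{T-1}(1-\varepsilon)^{n_a(t)-n_a(s)}\le\Phi(T)+1\qquad(0<\varepsilon<1). \tag{1}$$
**A distribution-free bound gives (1) for $s=0$. An adversarial bound gives it for every $s<T$.**

### Proof of Theorem 1(a)

Take $n>n_a(T)$ and $\varepsilon=1/(n+1)$. Since $(1-\varepsilon)^n\ge1/e$, inequality (1) gives $T/(e(n+1))\le\Phi(T)+1$. Letting $n\downarrow n_a(T)$ proves the finite-time bound.

Applied to the deterministic instance $(1,0,\dots,0)$, this bound gives $(\Phi(T)+1)^2\ge T/e$. So every distribution-free bound tends to infinity, and the asymptotic statement follows. ∎

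### Proof of Theorem 2(a)

Assume $G(\nu)>0$. The function $\bar n(t)=R_t(\nu)/G(\nu)$ is a convex combination of the $n_a(t)$. By convexity it satisfies (1) with $s=0$:
$$\varepsilon T\int_0^1(1-\varepsilon)^{\bar n(\lfloor xT\rfloor)}dx\le\Phi(T)+1.$$

Suppose $\limsup\bar n(T)/\psi(T)<A<\infty$. Fix $u>0$ and set $\varepsilon=u/(A\psi(T))$, which tends to $0$. For each $x\in(0,1)$ and all large $T$,
$$\bar n(\lfloor xT\rfloor)\le Ax^{1-\alpha}\psi(T)=ux^{1-\alpha}/\varepsilon.$$
Divide the integral inequality by $\Phi(T)$ and apply Fatou's lemma. This gives $(u/A)\int_0^1e^{-ux^{1-\alpha}}dx\le1$. Since $u$ is arbitrary, $A\ge\kappa_\alpha$. ∎

### Proof of Theorem 3(a)

Fix $T$, $a$ and $\varepsilon$. Put
$$H=\frac{\Phi(T)+1}{\varepsilon},\qquad \pi_t=(1-\varepsilon)^{n_a(t)},\qquad V_s=\sum_{t=s}^{T-1}\pi_t.$$
Inequality (1) says that $V_s\le H\pi_s$ for all $s<T$. Hence $V_{s+1}=V_s-\pi_s\le e^{-1/H}V_s$.

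Let $h=\lceil H\rceil\le2H$. The sequence $\pi_t$ is nonincreasing, so if $s+h\le T$, then
$$H\pi_T\le V_{T-h}\le e^{-(T-h-s)/H}V_s\le e^{2-(T-s)/H}H\pi_s.$$
If $s+h>T$, the inequality between the outer terms still holds, because the exponent is positive. Take logarithms and use $\ln\frac1{1-\varepsilon}\le\frac{\varepsilon}{1-\varepsilon}$. For all $s<T$ we obtain
$$n_a(T)-n_a(s)\ge(1-\varepsilon)\frac{T-s}{\Phi(T)+1}-\frac2\varepsilon . \tag{2}$$

Now partition $\{1,\dots,T\}$ into the maximal intervals on which $\lfloor\log_{1+\varepsilon}(\Phi(t)+1)\rfloor$ is constant. There are $O_\varepsilon(\ln T)$ of them. Applying (2) to each interval and summing gives
$$n_a(T)\ge\frac{1-\varepsilon}{1+\varepsilon}\sum_{t\le T}\frac1{\Phi(t)+1}-O_\varepsilon(\ln T).$$
Since $\Phi\to\infty$ and $\Phi=o(T)$, the sum is asymptotic to $\Lambda(T)$, and $\ln T=o(\Lambda(T))$. Divide by $\Lambda(T)$, let $T\to\infty$, and then let $\varepsilon\to0$. Summing over the arms with weights $\Delta_a$ completes the proof. ∎

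## 4. The algorithm

The input is a deterministic schedule $\gamma_t\in(0,\frac1{2K}]$, $t\ge2$. Write
$$\Gamma_t=\sum_{s=2}^t\gamma_s,\qquad \underline\gamma_t=\min_{2\le s\le t}\gamma_s .$$

In round 1, play arm 1 and call the reward $c$. For later rewards $y_{t,a}$, write $x_{t,a}=y_{t,a}-c$. Initialize $r_1=W_1=0$ and $S_1=0\in\mathbb R^K$. In each round $t\ge2$:

1. Set $\lambda_t=(8r_{t-1}^2/\underline\gamma_t+2W_{t-1})^{1/2}$.
2. Let $q_t$ maximize $\langle q,S_{t-1}\rangle+2\lambda_t\sum_a\sqrt{q_a}$ over the probability simplex. If $\lambda_t=0$, take $q_t$ uniform.
3. Draw $A_t$ from $p_t$, where $p_{t,a}=(1-K\gamma_t)q_{t,a}+\gamma_t$.
4. Let $z_{t,a}$ be the projection of $x_{t,a}$ onto $[-r_{t-1},r_{t-1}]$. Form the observable estimates $\hat z_{t,a}=z_{t,a}\mathbf 1\{A_t=a\}/p_{t,a}$.
5. With $w_t=K^{-1/2}\sum_aq_{t,a}^{3/2}\hat z_{t,a}^2$, update
$$S_t=S_{t-1}+\hat z_t,\qquad W_t=W_{t-1}+w_t,\qquad r_t=\max\{r_{t-1},|x_{t,A_t}|\}.$$

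The actions are invariant under increasing affine transformations of the rewards. Also $p_{t,a}\ge\max\{\gamma_t,q_{t,a}/2\}$. If $\lambda_t=0$, then $S_{t-1}=\hat z_t=0$. If $\lambda_t>0$, the maximizer has positive coordinates, and
$$S_{t-1,a}+\lambda_t/\sqrt{q_{t,a}}\quad\text{does not depend on }a. \tag{3}$$

Let $\mathcal F_t$ be the history of the first $t$ rounds. The next lemma covers both fixed reward sequences and stochastic instances.

**Lemma 6.** Suppose the reward vectors are independent across rounds, and condition on $c$. Let $v\ge\mathbb E x_{t,a}^2$ for all $t\ge2$ and all $a$. For every arm $k$ and every $T\ge2$,
$$\mathbb E\sum_{t=2}^T(x_{t,k}-x_{t,A_t})\le C_k+\big(8\sqrt{KT}+2K\Gamma_T\big)\sqrt v+\Big(1+6\sqrt{K/\underline\gamma_T}\Big)\mathbb E r_T, \tag{4}$$
where
$$C_k:=\sum_{t=2}^T\mathbb E\big(|x_{t,k}|-r_{t-1}\big)_+\le \mathbb E r_T/\underline\gamma_T. \tag{5}$$
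Moreover, $\mathbb E W_T\le2vT$.

*Proof.* **One round.** Let $F_\lambda(S)=\max_q\{\langle q,S\rangle+2\lambda\sum_a\sqrt{q_a}\}$. Consider a round with $\lambda_t>0$, and drop the index $t$ from $q_t,\hat z_t,\lambda_t$. Since $q_a\le2p_{t,a}$,
$$q_a\hat z_a^2\le2r_{t-1}^2/\underline\gamma_t\le\lambda^2/4. \tag{6}$$
For any $q'$ in the simplex, put $\delta_a=\sqrt{q'_a}-\sqrt{q_a}$. Using (3), then (6), and then maximizing over each $\delta_a$, we get
$$\begin{aligned}
\langle q',S_t\rangle+2\lambda\sum_a\sqrt{q'_a}-F_\lambda(S_{t-1})-\langle q,\hat z\rangle
&=\sum_a\Big[(2\sqrt{q_a}\,\delta_a+\delta_a^2)\hat z_a-\frac{\lambda\delta_a^2}{\sqrt{q_a}}\Big]\\
&\le\sum_a\Big[2\sqrt{q_a}\,\hat z_a\delta_a-\frac{\lambda\delta_a^2}{2\sqrt{q_a}}\Big]
\le\frac{2\sqrt K\,w_t}{\lambda}.
\end{aligned}$$
Thus $F_{\lambda_t}(S_t)-F_{\lambda_t}(S_{t-1})\le\langle q_t,\hat z_t\rangle+2\sqrt K w_t/\lambda_t$. With the convention $0/0=0$, this also holds when $\lambda_t=0$.

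**Summation.** Only one coordinate of $\hat z_t$ can be nonzero, so (6) gives $w_t\le2r_{t-1}^2/\underline\gamma_t$. Hence $\lambda_t^2\ge2W_t$, and
$$\sum_{t=2}^T\frac{w_t}{\lambda_t}\le\sum_{t=2}^T\frac{w_t}{\sqrt{2W_t}}\le\sqrt{2W_T}.$$
The sequence $\lambda_t$ is nondecreasing and $\lambda_2=0$. Also $F_\lambda(S)\ge S_k$, and $F_{\lambda'}-F_\lambda\le2\sqrt K(\lambda'-\lambda)$ for $\lambda'\ge\lambda$. Telescoping gives
$$S_{T,k}-\sum_{t=2}^T\langle q_t,\hat z_t\rangle\le2\sqrt{2KW_T}+2\sqrt K\lambda_T\le4\sqrt{2KW_T}+6r_T\sqrt{K/\underline\gamma_T}. \tag{7}$$

**Expectations.** We have
$$\mathbb E[w_t\mid\mathcal F_{t-1}]\le2vK^{-1/2}\sum_a\sqrt{q_{t,a}}\le2v.$$
So $\mathbb EW_T\le2vT$ and $4\,\mathbb E\sqrt{2KW_T}\le8\sqrt{vKT}$.

Let $\bar z_t=\mathbb E[z_t\mid\mathcal F_{t-1}]=\mathbb E[\hat z_t\mid\mathcal F_{t-1}]$. Then $|\bar z_{t,a}|\le\sqrt v$ and $\mathbb Ez_{t,A_t}=\mathbb E\langle p_t,\bar z_t\rangle$. Since $\|p_t-q_t\|_1\le2K\gamma_t$, inequality (7) yields
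$$\mathbb E\sum_{t=2}^T(z_{t,k}-z_{t,A_t})\le(8\sqrt{KT}+2K\Gamma_T)\sqrt v+6\sqrt{K/\underline\gamma_T}\;\mathbb Er_T.$$

Finally, $|x_{t,a}-z_{t,a}|=(|x_{t,a}|-r_{t-1})_+$. For $a=A_t$ this equals $r_t-r_{t-1}$, which sums to $r_T$. This proves (4). Inequality (5) follows by summing
$$\mathbb E(r_t-r_{t-1})\ge\gamma_t\,\mathbb E(|x_{t,k}|-r_{t-1})_+ .\qquad∎$$

Now put
$$b_t=\frac1{2\sqrt{K\max\{t,K\}}},\qquad I_t=\big[\min\{b_t,1/t\},\,b_t\big].$$
Call a schedule **admissible** if $\gamma_t\in I_t$ for all $t$ and $t\gamma_t/\ln t\to\infty$. An admissible schedule satisfies
$$K\Gamma_T\le\sqrt{KT},\qquad T\underline\gamma_T/\ln T\to\infty,\qquad 1/\underline\gamma_T\le T\ \text{ for }T\ge4K. \tag{8}$$
The middle statement uses that $(\ln t)/t$ eventually decreases to $0$.

**Proposition 7.** With an admissible schedule, the algorithm has, for $T\ge2$, the adversarial bound
$$1/\underline\gamma_T+10\sqrt{KT}+6\sqrt{K/\underline\gamma_T}+2 \tag{9}$$
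and the distribution-free bound
$$U_T(\gamma):=\sup_{0\le\varepsilon\le1}\Big\{\varepsilon\sum_{t=2}^Te^{-\varepsilon\Gamma_{t-1}}+10\sqrt{\varepsilon KT}\Big\}+6\sqrt{K/\underline\gamma_T}+2. \tag{10}$$

*Proof.* Normalize $M-m=1$, so that $|x_{t,a}|\le1$ and $r_T\le1$. Round 1 costs at most 1. Then (9) follows from (4), (5) and (8) with $v=1$.

For a stochastic instance, condition on $c$ and define
$$\tau(\ell)=\max_a\mathbb P(|x_{2,a}|>\ell),\qquad\ell\ge0.$$
Given the past, round $t$ produces $|x_{t,A_t}|>\ell$ with probability at least $\gamma_t\tau(\ell)$. Therefore
$$\mathbb P(r_t\le\ell)\le e^{-\tau(\ell)\Gamma_t}. \tag{11}$$
Since $x_{t,k}$ is independent of $r_{t-1}$,
$$C_k=\sum_{t=2}^T\int_0^1\mathbb P\big(r_{t-1}\le\ell<|x_{t,k}|\big)\,d\ell\le\int_0^1\tau(\ell)\sum_{t=2}^Te^{-\tau(\ell)\Gamma_{t-1}}\,d\ell.$$
Apply Minkowski's integral inequality to $|x_{t,a}|=\int_0^1\mathbf 1\{|x_{t,a}|>\ell\}\,d\ell$. It shows that we may take $\sqrt v=\int_0^1\sqrt{\tau(\ell)}\,d\ell$.

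Thus $C_k+10\sqrt{vKT}$ is at most the integral over $\ell\in[0,1]$ of the expression in braces in (10), evaluated at $\varepsilon=\tau(\ell)$. This is at most the supremum, whatever the value of $c$. Apply (4) with $k$ optimal. ∎

The first term in the supremum is large only for small $\varepsilon$, where the second is negligible. So the two costs do not add. This is why Theorem 2 remains exact at the scale $\sqrt{KT}$.

The next proposition shows that, on a fixed instance, almost all suboptimal pulls come from the schedule. Its proof follows the scheme of [SL, HS], with an extra step to control the clipping bias.

**Proposition 8.** With an admissible schedule, $R_T(\nu)=G(\nu)\Gamma_T+O(\ln T)$ for every bounded $\nu$.

*Proof.* Normalize the range to have length 1. Let $k$ be optimal and $a$ suboptimal, with $\Delta=\Delta_a\in(0,1]$. Since
$$\Gamma_T\le n_a(T)\le1+\Gamma_T+\sum_{t=2}^T\mathbb Eq_{t,a},$$
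it suffices to prove $\mathbb Eq_{t+1,a}=O(1/t)$. We condition on $c$. None of the bounds below depends on its value.

Let $\theta=\inf\{\ell\ge0:\tau(\ell)\le\Delta/8\}$. By right-continuity, $\tau(\theta)\le\Delta/8$. So whenever $r_{s-1}\ge\theta$, every arm $j$ satisfies
$$|\bar z_{s,j}-(\mu_j-c)|\le\mathbb E(|x_{s,j}|-\theta)_+\le\Delta/8.$$
Consequently $d_s:=\bar z_{s,k}-\bar z_{s,a}$ is at least $3\Delta/4$ when $r_{s-1}\ge\theta$. It is always at least $-2$.

Let $t$ be large and put $t_0=\lfloor\Delta t/12\rfloor$. Letting $\ell\uparrow\theta$ in (11) gives
$$\mathbb P(r_{t_0}<\theta)\le e^{-\Delta\Gamma_{t_0}/8},$$
and this is trivial if $\theta=0$. On the complementary event,
$$\sum_{s=2}^td_s\ge3\Delta t/4-3t_0\ge\Delta t/2.$$

For $s\le t$, the martingale differences $d_s-(\hat z_{s,k}-\hat z_{s,a})$ have absolute value at most $2/\underline\gamma_t$ and conditional variance at most $2/\underline\gamma_t$. Freedman's inequality with $x=\Delta t/4$ gives
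$$\mathbb P\big(S_{t,k}-S_{t,a}<\Delta t/4\big)\le e^{-\Delta\Gamma_{t_0}/8}+e^{-\Delta^2t\underline\gamma_t/70}.$$
The right side is $O(1/t)$, by (8) and $\Gamma_{t_0}\ge(t_0-1)\underline\gamma_t$.

If $S_{t,k}-S_{t,a}\ge\Delta t/4$, then $\lambda_{t+1}>0$, and (3) gives $q_{t+1,a}\le16\lambda_{t+1}^2/(\Delta t)^2$. Since
$$\mathbb E\lambda_{t+1}^2\le8/\underline\gamma_{t+1}+4t=O(t),$$
the claim follows. ∎

## 5. Choosing the schedule

Assume (H). For $T\le400K$, the trivial regret bound $T$ is at most $\Phi(T)$. So the worst-case bounds need checking only for $T>400K$.

For such $T$, every admissible schedule satisfies
$$U_T(\gamma)\le19\sqrt{KT}+\sup_{0\le\varepsilon\le1}\sum_{\substack{2\le t\le T\\ \gamma_t\ne b_t}}\varepsilon e^{-\varepsilon\Gamma_{t-1}}. \tag{12}$$
Indeed, the $i$-th round with $\gamma_t=b_t$ has $\Gamma_{t-1}\ge(i-1)b_T$. Together these rounds contribute at most
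$$\frac{\varepsilon}{1-e^{-\varepsilon b_T}}\le1+\frac1{b_T}=1+2\sqrt{KT}$$
to the sum in (10). By (8), the terms of (10) outside that sum total at most $16\sqrt{KT}+2$.

### Proof of Theorem 2(b)

**Step 1.** We claim that if $\gamma$ is admissible and $\Gamma_T\sim A\psi(T)$ with $A>0$, then
$$\limsup U_T(\gamma)/\Phi(T)\le\max\{\kappa_\alpha/A,\ 1/2\}. \tag{13}$$

Let $\Psi_T=\sup_{0\le\varepsilon\le1}\varepsilon\sum_{t=2}^Te^{-\varepsilon\Gamma_{t-1}}$, and fix $\delta\in(0,1)$. Each term $\varepsilon e^{-\varepsilon\Gamma_{t-1}}$ is at most $\min\{1,1/(e\Gamma_{t-1})\}$. By Karamata's theorem, the terms with $t\le\delta T$ total at most
$$(1+o(1))\frac{\delta^\alpha\Phi(T)}{e\alpha A}.$$

For large $T$, uniform convergence gives $\Gamma_{t-1}\ge(1-\delta)A\psi(T)(t/T)^{1-\alpha}$ whenever $\delta T<t\le T$. With $u=(1-\delta)A\psi(T)\varepsilon$, these terms total at most
$$\varepsilon T\int_0^1e^{-us^{1-\alpha}}ds\le\frac{\kappa_\alpha\Phi(T)}{(1-\delta)A}.$$
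Both estimates are uniform in $\varepsilon$. Letting $\delta\to0$ shows that $\limsup\Psi_T/\Phi(T)\le\kappa_\alpha/A$.

Now fix $\eta\in(0,1)$. By (H), the expression in braces in (10) is at most

* $\Psi_T+\sqrt\eta\,\Phi(T)/2$ when $\varepsilon\le\eta$;
* $\sum_{t\ge2}e^{-\eta\Gamma_{t-1}}+\Phi(T)/2$ when $\varepsilon>\eta$.

By (8), the series converges and $6\sqrt{K/\underline\gamma_T}+2=o(\sqrt T)$. Letting $T\to\infty$ and then $\eta\to0$ proves (13).

**Step 2.** Put $g_t=(1-\alpha)/\Phi(t)$ if $\alpha<1$, and $g_t=\beta(\ln t)^{\beta-1}/t$ if $\alpha=1$. In both cases
$$\sum_{t=2}^Tg_t\sim\psi(T),\qquad tg_t/\ln t\to\infty,\qquad g_t\le1/\Phi(t)\ \text{ for large }t.$$

For $j\ge1$, let $\gamma^{(j)}_t$ be the projection of $(1+1/j)\kappa_\alpha g_t$ onto $I_t$. For large $t$ the projection has no effect, uniformly in $j$. So $\gamma^{(j)}$ is admissible, and (13) applies with $A=(1+1/j)\kappa_\alpha$. Choose $T_1<T_2<\cdots$ such that $U_T(\gamma^{(j)})\le\Phi(T)$ for all $T>T_j$.

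Define $\gamma_t=b_t$ for $t\le T_1$, and $\gamma_t=\gamma_t^{(j)}$ for $T_j<t\le T_{j+1}$. This schedule is admissible. For $400K<T\le T_1$, inequality (12) gives $U_T(\gamma)\le\Phi(T)$.

If $T_j<T\le T_{j+1}$, then $\gamma_t\ge\gamma_t^{(j)}$ for all $t\le T$. Since $U_T$ is nonincreasing in each coordinate of the schedule,
$$U_T(\gamma)\le U_T(\gamma^{(j)})\le\Phi(T).$$

So the algorithm has distribution-free bound $\Phi$. Finally $\gamma_t\sim\kappa_\alpha g_t$, so $\Gamma_T\sim\kappa_\alpha\psi(T)$. Since $\ln T=o(\psi(T))$, Proposition 8 completes the proof. ∎

### Proof of Theorem 1(b)

Let $f_t$ be the projection of $(\ln t)^2/t$ onto $I_t$. Then $\sum_{t=2}^Tf_t=O(\ln^3T)=o(\psi(T))$. We use $\gamma_t=f_t$ during *pauses* $(s_j,T_j]$, where
$$1=T_0<s_1<T_1<s_2<\cdots,$$
and $\gamma_t=b_t$ otherwise. Every such schedule is admissible.

Suppose the first $j-1$ pauses are fixed. Since $\psi\to\infty$, there are arbitrarily large candidates $T_j$ with $\psi(T_j)=\max_{t\le T_j}\psi(t)$. For such a candidate put
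$$h_j=(1+1/j)\,\psi(T_j)/e.$$
Let $s_j$ be the first time after $T_{j-1}$ at which $\Gamma$, continued at rate $b_t$, is at least $h_j$.

As $T_j\to\infty$, we have $s_j\to\infty$. We also have $s_j=O(h_j^2)=o(T_j)$, because $\psi(T)=o(\sqrt T)$. So we can choose $T_j$ large enough that $s_j<T_j$ and both of the following hold:
$$\Gamma_{T_j}\le h_j+1+\sum_{t=2}^{T_j}f_t\le(1+2/j)\,\psi(T_j)/e, \tag{14}$$
$$T_{j-1}+19\sqrt{KT}\le\Phi(T)/(j+1)\quad\text{for all }T>s_j. \tag{15}$$

We now check the distribution-free bound for $T>400K$. If $T\le s_1$, it follows from (12). Otherwise, $s_j<T\le s_{j+1}$ for some $j$. The earlier pauses contribute at most $T_{j-1}$ to the sum in (12). With $T'=\min\{T,T_j\}$, the $j$-th pause contributes at most
$$\frac{T'}{eh_j}=\frac j{j+1}\,\frac{\psi(T')}{\psi(T_j)}\,\Phi(T')\le\frac j{j+1}\Phi(T).$$
Together with (15), this gives $U_T(\gamma)\le\Phi(T)$.

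By (14) and Proposition 8, $\liminf R_T(\nu)/\psi(T)\le G(\nu)/e$. Part (a) gives equality. ∎

### Proof of Theorem 3(b)

Put
$$\phi(t)=\inf_{s\ge t}\big(\Phi(s)-17\sqrt{Ks}\big).$$
This function is nondecreasing, and $3\sqrt{Kt}\le\phi(t)\le\Phi(t)$. Let $\gamma_t$ be the projection of $1/\phi(t)$ onto $I_t$. For large $t$ we have $\gamma_t=1/\phi(t)$, and the schedule is admissible.

For $T>400K$,
$$1/\underline\gamma_T\le\max\{\phi(T),1/b_T\}=\phi(T).$$
By (8), the bound (9) is therefore at most $\phi(T)+17\sqrt{KT}\le\Phi(T)$.

Since $\Phi$ is nondecreasing,
$$\phi(t)\ge\Phi(t)\Big(1-17\sup_{s\ge t}\frac{\sqrt{Ks}}{\Phi(s)}\Big).$$
Hence $\limsup\Gamma_T/\Lambda(T)\le1/(1-17\rho)$. Proposition 8 and $\ln T=o(\Lambda(T))$ complete the proof. ∎

## 6. Proof of Theorem 4

**Lower bound.** Put $B=D_T/3$, and suppose some strategy satisfies $R_T(\nu)\le B\sigma(\nu)$ at horizon $T$ for all $\nu$. The deterministic instance $(1,0,\dots,0)$ has $\sigma\le1$. On this instance, some arm $a\ne1$ therefore has $n_a(T)\le n:=B/(K-1)$.

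Set $\varepsilon=1/(n+1)$ and replace that arm by $(1-\varepsilon)\delta_0+\varepsilon\delta_L$. Taking $y_0=0$ shows that, for large $L$, the new instance has $\sigma\le L/\sqrt{\ln(1/\varepsilon)}$. Lemma 5 with $s=0$ gives
$$\frac T{e(n+1)}-1\le\frac B{\sqrt{\ln(n+1)}}.$$
Here $\ln(n+1)\sim\frac12\ln T$. If this inequality held for arbitrarily large $T$, it would imply
$$B^2\ge(1-o(1))\frac{(K-1)T\sqrt{\ln T}}{e\sqrt2}\ge(1-o(1))\frac{D_T^2}{2\sqrt2\,e}.$$
This contradicts $B^2=D_T^2/9$, since $2\sqrt2\,e<9$.

**Upper bound.** Run the algorithm with
$$\gamma_t=\min\Big\{\frac1{2K},\ \frac{(\ln t)^{1/4}}{\sqrt{Kt}}\Big\}.$$
This sequence is nonincreasing for $t\ge2$. Lemma 6 applies, since it does not require admissibility.

By affine invariance, it suffices to bound the regret uniformly over instances with $\mathbb Ee^{y_{t,a}^2}\le2$ for all $a$. For such instances, Jensen's inequality gives
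$$\mathbb Ey_{t,a}^2\le1,\qquad \mathbb E\max_{t\le T,\,a}|y_{t,a}|\le\sqrt{\ln(2KT)}.$$
Given $c$, we may take $\sqrt v=1+|c|$. After averaging over $c$, we have $\mathbb E\sqrt v\le2$ and $\mathbb Er_T\le2\sqrt{\ln(2KT)}$. Round 1 costs at most 2. By (4) and (5),
$$R_T(\nu)\le2+16\sqrt{KT}+4K\Gamma_T+2\Big(1+\frac1{\gamma_T}+6\sqrt{K/\gamma_T}\Big)\sqrt{\ln(2KT)}.$$
Since $K\Gamma_T\le2D_T$ and $\sqrt{\ln(2KT)}/\gamma_T\sim D_T$, the right side is at most $(10+o(1))D_T$. ∎
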